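\documentclass[11pt,a4paper,fleqn,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\mfu}{\mathfrak{u}}
\newcommand{\mfU}{\mathfrak{U}}
\newcommand{\mfS}{\mathfrak{S}}
\newcommand{\dx}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\eqd}{\overset{\mathrm{d}}{=}}
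\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\step}[2]{\par\smallskip\noindent\textbf{Step #1} (#2)\quad}

\begin{document}
\title{Random forests: The L\'evy-Khintchine correspondence\\ and the monomial problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gl\"ode, Greven and Rippl proved a L\'evy-Khintchine formula for random ultrametric measure spaces that are infinitely divisible under concatenation. Their formula is stated for truncated monomials, and they left open whether these test functions suffice to identify a law.

We settle this question, both for laws and for L\'evy measures. Truncated monomials identify the measures carried by forests with at most $N$ trees if and only if $N\le 2$. They also identify, among all measures, those carried by forests whose trees have pairwise different shapes, however many trees there are. In particular, the laws of $X_1^m+X_2^m$, $m\in\N$, determine the law of a pair $X_1\ge X_2\ge0$, while the corresponding statement for triples is false.

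We also strengthen the representation to a bijection between L\'evy measures and limit laws of arbitrary null arrays, with a necessary and sufficient criterion for convergence. Finally we show that a non-trivial genealogy can be infinitely divisible only up to a finite depth.
\end{abstract}

\tableofcontents

\section{Introduction}

The genealogy of a population can be coded by an ultrametric measure space, in which the distance of two individuals is twice the time to their most recent common ancestor \cite{GPW09}. Cutting the genealogy at depth $t$ produces a \emph{forest}, whose \emph{trees} are the subfamilies with a common ancestor at that depth. Forests can be put side by side. This operation, called \emph{concatenation}, turns them into a semigroup.

The main theorem of Gl\"ode, Greven and Rippl \cite[Theorem 2.37]{GGR} states that an infinitely divisible random forest has a \emph{L\'evy-Khintchine representation}. It has since been applied to the genealogy of Feller's branching diffusion, for which Depperschmidt and Greven \cite{DG19} identified the L\'evy measure; see also their survey \cite{DG18}. A parallel theory for Cartesian products of metric measure spaces is due to Evans and Molchanov \cite{EM}.

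The formula in \cite{GGR} is stated for \emph{truncated monomials}. These are the statistics of samples of one fixed size drawn from a single subfamily. The proof that the L\'evy measure is unique, however, uses sums of monomials of different degrees. So does the general uniqueness theory of L\"ohr and Rippl \cite{LR}, which needs a class of exponentials closed under multiplication. Whether monomials alone determine a law is posed as an open problem after Theorem 2.30 of \cite{GGR}. Remark 4.3 there singles out a first case: do the laws of the variables $X_1^m+X_2^m$, taken one at a time, determine the law of $(X_1,X_2)$ when $X_1\ge X_2\ge0$? A negative answer is expected in that remark.

Our main result, Theorem~\ref{T.mono}, gives the exact threshold. For \emph{two} trees the answer is positive, for arbitrary geometry of the trees and for infinite L\'evy measures. For \emph{three} trees it is negative. The failure requires repeated shapes: if the trees in a forest have pairwise different shapes, then monomials suffice even with infinitely many trees.

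We also complete the representation theorem itself. The hypothesis of infinite divisibility can be weakened to being the limit of a \emph{null array}, whose entries need not be identically distributed. Every measure satisfying the natural integrability condition is a L\'evy measure, and convergence of laws is equivalent to an explicit convergence of L\'evy measures. The depths at which a non-trivial genealogy is infinitely divisible form a bounded interval, so that the case of unrestricted depth in \cite[Theorem 2.37]{GGR} does not occur.

\smallskip
{\bf Perspectives}\quad
The counterexamples built here have unbounded total mass. We do not know whether there is one with bounded mass, nor whether sums of two monomials always identify a law. Marked spaces are not treated.

\smallskip
{\bf Outline}\quad
Section~\ref{s.basic} contains the definitions and all results. The L\'evy-Khintchine correspondence is proved in Section~\ref{s.LK}, the uniqueness statements in Section~\ref{s.unique}, and non-uniqueness in Section~\ref{s.counter}.

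\section{Basic concepts and Results}\label{s.basic}

We recall the state space in Subsection~\ref{ss.forests}. The results on infinite divisibility follow in Subsection~\ref{ss.infdiv} and those on monomials in Subsection~\ref{ss.mono}.

\subsection{Forests, trees and truncated monomials}\label{ss.forests}

Let $\U$ be the set of equivalence classes $\mfu=[U,r,\mu]$ of complete separable ultrametric spaces with a finite Borel measure, modulo measure preserving isometries of the supports. The total mass is $\bar\mfu=\mu(U)$, and $0$ is the class of mass zero. A \emph{monomial} of degree $m\in\N=\{1,2,\dots\}$ is a function
\[
\Phi(\mfu)=\int_{U^m}\phi\big((r(y_i,y_j))_{i<j}\big)\,\mu^{\otimes m}(\dx y)
\]
with a bounded continuous kernel $\phi$; for $m=1$ the kernel is a constant. The monomials generate the Gromov-weak topology, in which $\U$ is Polish. We write $\Pi_+$ for the set of monomials with $\phi\ge0$. Products of monomials are monomials, and so are linear combinations of monomials of equal degree. The \emph{truncation} $\Phi_h$ is obtained by multiplying $\phi$ with the indicator that all distances are less than $2h$. It is extended linearly to sums of monomials.

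\begin{definition}[Forests, trees and shapes]
An \emph{$h$-forest} is an element of $\U$ with all distances at most $2h$. The set of $h$-forests is $\U(h)^\sqcup$. The \emph{concatenation} $\bigsqcup_i\mfu_i$ of countably many $h$-forests with summable masses is their disjoint union, with distance $2h$ between different parts. The \emph{$h$-top} of $\mfu\in\U$ is $\lfloor\mfu\rfloor(h)=[U,r\wedge2h,\mu]$.

The \emph{trees} $\mfu_i$ of an $h$-forest $\mfu$ are its open balls of radius $2h$ and positive mass, so that $\mfu=\bigsqcup_i\mfu_i$. We write $x_i=\bar\mfu_i$. The \emph{shape} $\theta_i$ is $\mfu_i$ with its measure normalized to mass one.
\end{definition}

From now on $t\in(0,\infty)$ is fixed, $\F=\U(t)^\sqcup$, and $\T$ is the set of shapes of trees of $t$-forests. For a monomial $\Phi$ of degree $m$,
\begin{equation}\label{e.sum}
\Phi_t(\mfu)=\sum_i\Phi(\mfu_i)=\sum_i x_i^m\,\Phi(\theta_i),\qquad \mfu\in\F.
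\end{equation}
We use the following facts.
\begin{enumerate}[(F1)]
\item The set $\F$ is closed in $\U$. Concatenation of two forests and the maps $\lfloor\cdot\rfloor(h)$ are continuous. The point measure $\sum_i\delta_{\mfu_i}$ is a Borel function of $\mfu$, so the trees can be enumerated measurably. See \cite[Proposition 2.17, Sections 3.1 and 3.3]{GGR}.
\item The monomials in $\Pi_+$ whose kernel is supported on distances less than $2t$ separate the points of $\F$ \cite[Theorem 2.27]{GGR}.
\item Let $v_{\delta,h}(\mfu)$ be the total mass of those open $2h$-balls of $\mfu$ which have mass at most $\delta$. A subset of $\F$ is relatively compact if and only if the total mass is bounded on it and, for each $k\in\N$, $v_{\delta,t/k}\to0$ uniformly on it as $\delta\downarrow0$. See \cite[Proposition 7.1]{GPW09} and \cite[Proposition B.2]{GGR}.
\end{enumerate}

\subsection{Infinite divisibility}\label{ss.infdiv}

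\begin{definition}[Infinite divisibility and null arrays]
A random element $\mfU$ of $\U$ is \emph{$t$-infinitely divisible} if, for all $h\in(0,t]$ and $n\in\N$, its $h$-top has the law of a concatenation of $n$ i.i.d.\ $h$-forests. Unlike \cite{GGR} we allow $\mfU\equiv0$. A \emph{null array} is a family $(\mfU_{nj})_{n\in\N,\,j\le k_n}$ of random $t$-forests, independent within each row, such that $\max_j\mathbb P(\bar\mfU_{nj}>\eps)\to0$ for every $\eps>0$.
\end{definition}

\begin{definition}[L\'evy measures]
Let $\CL$ be the set of Borel measures $\lambda$ on $\F\setminus\{0\}$ with $\int(1\wedge\bar\mfu)\,\lambda(\dx\mfu)<\infty$. For $\lambda\in\CL$ let $P_\lambda$ be the law of the concatenation of the points of a Poisson process with intensity $\lambda$. For Borel $A\ge0$ put
\[
\psi_\lambda(A)=\int\big(1-e^{-A(\mfu)}\big)\,\lambda(\dx\mfu).
\]
\end{definition}

\begin{theorem}[L\'evy-Khintchine correspondence]\label{T.LK}
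For a random $t$-forest $\mfU$ the following are equivalent.
\begin{enumerate}[(i)]
\item $\mfU$ is the limit in law of $\bigsqcup_j\mfU_{nj}$ for some null array.
\item $\mfU$ is $t$-infinitely divisible.
\item $\mfU$ has law $P_\lambda$ for some $\lambda\in\CL$.
\end{enumerate}
The map $\lambda\mapsto P_\lambda$ is a bijection from $\CL$ onto this class of laws. Moreover $\mfU$ has law $P_\lambda$ if and only if
\begin{equation}\label{e.LK}
-\log\E\big[e^{-\Phi_t(\mfU)}\big]=\psi_\lambda(\Phi_t)
\end{equation}
for all finite sums $\Phi$ of elements of $\Pi_+$. For $h\le t$, the L\'evy measure of the $h$-top is the image of $\lambda$ under $\lfloor\cdot\rfloor(h)$.
\end{theorem}

The implication (ii)$\Rightarrow$(iii), with uniqueness and consistency of the L\'evy measures, is the content of \cite[Theorem 2.37 and Corollary 2.40]{GGR}. We obtain it, together with the stronger implication (i)$\Rightarrow$(iii), from the next result.

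\begin{theorem}[Convergence criterion]\label{T.conv}
Assume either that $\mfS_n$ has law $P_{\lambda_n}$ with $\lambda_n\in\CL$, or that $\mfS_n=\bigsqcup_j\mfU_{nj}$ for a null array and $\lambda_n=\sum_j\mathbb P(\mfU_{nj}\in\cdot\,,\ \mfU_{nj}\ne0)$. Then $\mfS_n$ converges in law if and only if the finite measures $(1-e^{-\bar\mfu})\lambda_n(\dx\mfu)$ converge weakly on $\F\setminus\{0\}$. If their limit is written as $(1-e^{-\bar\mfu})\lambda(\dx\mfu)$, the limit law is $P_\lambda$.
\end{theorem}

\begin{remark}
Convergence of $\lambda_n$ away from $0$, the notion used in \cite[Theorem 2.41]{GGR}, is not sufficient on its own. Let $\lambda_n$ put weight $n$ on the one-point space of mass $1/n$. Then $\lambda_n\to0$ away from $0$, but by Theorem~\ref{T.conv} the laws $P_{\lambda_n}$ do not converge.
\end{remark}

\begin{theorem}[Range of depths]\label{T.depth}
Let $\mfU$ be a random element of $\U$ which is not almost surely $0$. The set of $h>0$ for which $\mfU$ is $h$-infinitely divisible is either empty or an interval $(0,t^*]$ with $t^*<\infty$.
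\end{theorem}

\subsection{Identification by monomials}\label{ss.mono}

\begin{definition}[Agreement on monomials, simple forests]
Two measures $\lambda,\lambda'\in\CL$ \emph{agree on monomials} if $\psi_\lambda(\Phi_t)=\psi_{\lambda'}(\Phi_t)$ for all $\Phi\in\Pi_+$. A forest is \emph{simple} if its trees have pairwise different shapes.
\end{definition}

For example, a random forest whose shapes are drawn independently from an atomless law is almost surely simple.

\begin{theorem}[Sharp uniqueness of the L\'evy measure]\label{T.mono}
\leavevmode
\begin{enumerate}[(a)]
\item If $\lambda,\lambda'\in\CL$ agree on monomials and $\lambda$ is carried by simple forests, then $\lambda=\lambda'$.
\item If $\lambda,\lambda'\in\CL$ agree on monomials and both are carried by forests with at most two trees, then $\lambda=\lambda'$.
\item There are mutually singular probability measures $\lambda,\lambda'\in\CL$, carried by forests that consist of three one-point trees, such that $\psi_\lambda(\Phi_h)=\psi_{\lambda'}(\Phi_h)$ for all $\Phi\in\Pi_+$ and all $h\in(0,t]$.
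\end{enumerate}
\end{theorem}

The law of a random forest, restricted to $\F\setminus\{0\}$, belongs to $\CL$. Hence the theorem also answers both questions of \cite{GGR} recalled in the introduction.

\begin{corollary}[Laplace transforms and power sums]\label{C.laws}
The values $\E[e^{-\Phi_t(\mfU)}]$, $\Phi\in\Pi_+$, determine the law within the class of random $t$-forests with at most $N$ trees if and only if $N\le2$. The laws of $X_1^m+\dots+X_N^m$, $m\in\N$, determine the law of every random vector $X_1\ge\dots\ge X_N\ge0$ if and only if $N\le2$.
\end{corollary}

The second statement is the case of one-point trees, by \eqref{e.sum}. In the first one it makes no difference to use only the continuous test functions from (F2), since every $\Phi_t$ is an increasing limit of them.

\begin{remark}
By part (c), the uniqueness assertion in \cite[Theorem 2.37]{GGR} fails if the formula is required only for $\Phi\in\Pi_+$, as it is written there. It has to be read for sums of monomials, which is how it is proved. Remark~\ref{R.stable} shows that monomials do not even separate stable forests.
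\end{remark}

\subsection{Discussion: Relation to other uniqueness problems}

The power sum problem resembles a question of Aldous, who asked whether an exchangeable sequence is determined by the laws of its partial sums. Evans and Zhou \cite{EZ} answered it negatively for real sequences, and Lin \cite{Lin} for non-negative ones. Lin also considers random measures whose moments are known in law one at a time. His construction for Aldous' problem perturbs real weights at fixed locations, by means of the sharp Cram\'er-Wold theorem of \cite{CFR}. That freedom is absent here, because power sums are the moments of the integer-valued measure $\sum_i\delta_{X_i}$.

For pairs we use M\"obius inversion, a classical tool in completeness problems for systems $f(s^m)$; see Hille and Sz\'asz \cite{HS} and Sz\'asz \cite{Sz}. For triples the decisive fact is that $1+2e^{-x}$ has zeros in the open right half-plane, while $1+e^{-x}$ has none. The relevant transforms are then holomorphic only in a sector of opening less than $\pi$. In such a sector a non-zero bounded holomorphic function can vanish at all positive integers.

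The proofs of Theorems~\ref{T.LK} and~\ref{T.conv} follow the classical pattern for random measures \cite{Kal}. The use of the additivity of $v_{\delta,h}$ to obtain tightness is taken from \cite[Section 5.2]{GGR}.

\subsection{Outline of the proofs}

Sections~\ref{s.LK}, \ref{s.unique} and~\ref{s.counter} can be read independently. The letters $C,c$ denote positive constants which may change from line to line.

\section{Proofs of the results on infinite divisibility}\label{s.LK}

\subsection{Poisson concatenations}

Call a Borel function $A:\F\to[0,\infty)$ \emph{admissible} if it is additive over countable concatenations and $A(\mfu)\le C(\bar\mfu+\bar\mfu^d)$ for some $C$ and $d\in\N$. Examples are $\Phi_t$ for finite sums $\Phi$ of elements of $\Pi_+$, and $v_{\delta,h}$ for $h\le t$.

For $\lambda\in\CL$ the masses of the Poisson points are almost surely summable. Their concatenation is thus well defined, and it is measurable as a limit of finite concatenations. The exponential formula for Poisson processes gives
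\begin{equation}\label{e.camp}
-\log\int e^{-A}\,\dx P_\lambda=\psi_\lambda(A)<\infty\qquad\text{for admissible }A.
\end{equation}

Let $\mathcal C$ be the set of finite sums of the monomials in (F2). Its elements are continuous and admissible, and it contains the total mass.

\begin{lemma}[Separation]\label{L.sep}
A finite measure $Q$ on $\F$ is determined by $\int e^{-A}\dx Q$, $A\in\mathcal C$. A measure $\lambda\in\CL$ is determined by $\psi_\lambda(A)$, $A\in\mathcal C$.
\end{lemma}

\begin{proof}
The functions $e^{-A}$ span an algebra of bounded continuous functions which contains the constants and separates points. Such an algebra determines finite measures on a Polish space \cite[Theorem 3.4.5]{EK}. The second claim follows from the first, since $\psi_\lambda(A+\bar\mfu)-\psi_\lambda(A)=\int e^{-A}(1-e^{-\bar\mfu})\,\dx\lambda$.
\end{proof}

In particular $\lambda\mapsto P_\lambda$ is injective, and \eqref{e.LK} characterizes $P_\lambda$.

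\subsection{Convergence: Proof of Theorem~\ref{T.conv}}

Write $\eta_n=(1-e^{-\bar\mfu})\lambda_n$. For every admissible $A$ we have, as $n\to\infty$,
\begin{equation}\label{e.acc}
\psi_{\lambda_n}(A)\le-\log\E\big[e^{-A(\mfS_n)}\big]\le(1+o(1))\,\psi_{\lambda_n}(A).
\end{equation}
In the Poisson case this follows from \eqref{e.camp}. For a null array put $a_{nj}=\E[1-e^{-A(\mfU_{nj})}]$. Then $\max_ja_{nj}\to0$, the left side is $\sum_ja_{nj}$, and the middle term is $-\sum_j\log(1-a_{nj})$.

\step{1}{Tightness}
Consider the countably many families $(A_\delta)_{0<\delta\le1}$ given by $A_\delta=\delta\bar\mfu$ and by $A_\delta=v_{\delta,t/k}$, $k\in\N$. In each of them $A_\delta\le\bar\mfu$ and $A_\delta\downarrow0$ pointwise as $\delta\downarrow0$. By (F3), a set is relatively compact if and only if each family tends to $0$ uniformly on it. Hence a bounded sequence of finite measures $Q_n$ on $\F$ is tight if and only if
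\[
\lim_{\delta\downarrow0}\limsup_nQ_n(A_\delta>\eps)=0\qquad\text{for each family and each }\eps>0.
\]
By \eqref{e.acc}, tightness of $(\mfS_n)$ is therefore equivalent to
\begin{equation}\label{e.tight}
\lim_{\delta\downarrow0}\limsup_n\psi_{\lambda_n}(A_\delta)=0\qquad\text{for each family.}
\end{equation}

We claim that \eqref{e.tight} holds if and only if $(\eta_n)$ is bounded and tight on $\F\setminus\{0\}$. One direction follows from
\[
\eta_n(\F\setminus\{0\})\le\frac{\psi_{\lambda_n}(\delta\bar\mfu)}{\delta},\qquad
\eta_n(A_\delta>\eps)\le\frac{\psi_{\lambda_n}(A_\delta)}{1-e^{-\eps}},\qquad
\eta_n(\bar\mfu\le\delta)\le\psi_{\lambda_n}(v_{\delta,t}).
\]
The last bound, which keeps mass from escaping to $0$, holds because $v_{\delta,t}(\mfu)=\bar\mfu$ when $\bar\mfu\le\delta$. Conversely, $\psi_{\lambda_n}(A_\delta)$ is the $\eta_n$-integral of $(1-e^{-A_\delta})/(1-e^{-\bar\mfu})$. This function is at most $1$ and tends to $0$ uniformly on compact subsets of $\F\setminus\{0\}$. The claim follows.

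\step{2}{Limit points}
Suppose that $\eta_n\to(1-e^{-\bar\mfu})\lambda$ weakly along a subsequence. For $A\in\mathcal C$ the function $(1-e^{-A})/(1-e^{-\bar\mfu})$ is bounded and continuous on $\F\setminus\{0\}$, so $\psi_{\lambda_n}(A)\to\psi_\lambda(A)$. By Prokhorov's theorem and Step 1 the subsequence of $(\mfS_n)$ is tight. By \eqref{e.acc} and Lemma~\ref{L.sep} it converges to $P_\lambda$. This proves sufficiency.

If $\mfS_n$ converges, then $(\eta_n)$ is relatively compact by Step 1. It has only one limit point, because $\lambda\mapsto P_\lambda$ is injective. \qed

\subsection{Proof of Theorems~\ref{T.LK} and~\ref{T.depth}}

\begin{proof}[Proof of Theorem~\ref{T.LK}]
Theorem~\ref{T.conv} gives (i)$\Rightarrow$(iii).

The map $\lfloor\cdot\rfloor(h)$ preserves mass and takes concatenations of $t$-forests to concatenations of $h$-forests. So it takes $P_\lambda$ to the Poisson concatenation whose intensity is the image of $\lambda$. Splitting the intensity into $n$ equal parts gives (iii)$\Rightarrow$(ii).

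If (ii) holds, let $\mfU_{n1},\dots,\mfU_{nn}$ be the i.i.d.\ pieces at depth $t$. Then $\E[e^{-\bar\mfU_{n1}}]=\E[e^{-\bar\mfU}]^{1/n}\to1$, so they form a null array and (i) holds. The remaining assertions were noted after Lemma~\ref{L.sep}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.depth}]
Assume that the set $D$ of depths is not empty. By definition it is an interval with left endpoint $0$. For $h\in D$ let $\lambda_h$ be the L\'evy measure of the $h$-top. Its image under $\mfu\mapsto\bar\mfu$ is the L\'evy measure of the real variable $\bar\mfU$. This image is non-zero and does not depend on $h$. Choose $\eps>0$ with $b=\lambda_h(\bar\mfu>\eps)>0$.

With probability $1-(1+b)e^{-b}$ there are at least two Poisson points of mass greater than $\eps$. Writing $\mfU=[U,r,\mu]$, we get
\[
\mathbb P\big(\mu^{\otimes2}(r\ge2h)\ge\eps^2\big)\ge1-(1+b)e^{-b}>0,\qquad h\in D.
\]
The left side tends to $0$ as $h\to\infty$, since distances are finite. Hence $t^*=\sup D<\infty$.

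Let $h_n\uparrow t^*$ with $h_n\in D$, and multiply the distances in $\lfloor\mfU\rfloor(h_n)$ by $t^*/h_n$. The resulting $t^*$-forests are Poisson concatenations, and they converge almost surely to $\lfloor\mfU\rfloor(t^*)$. Theorems~\ref{T.conv} and~\ref{T.LK} give $t^*\in D$.
\end{proof}

\section{Proofs of uniqueness}\label{s.unique}

Throughout this section $\lambda,\lambda'\in\CL$ agree on monomials. Let $\CG_d$ be the space of restrictions to $\T$ of monomials of degree $d$. Adding a dummy variable to the kernel shows $\CG_d\subset\CG_{d+1}$, and clearly $\CG_d\,\CG_e\subset\CG_{d+e}$. So $\CG=\bigcup_d\CG_d$ is an algebra of bounded functions. It contains the constants and generates the topology of $\T$.

\begin{lemma}[Monomials of equal degree]\label{L.equal}
Let $\Phi^1,\dots,\Phi^k$ be monomials of the same degree $m$. Then $\lambda$ and $\lambda'$ have the same image under $(\Phi^1_t,\dots,\Phi^k_t)$.
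\end{lemma}

\begin{proof}
Add $\Phi^0(\mfu)=\bar\mfu^m$ to the list, and note that $\Phi_t^0>0$ on $\F\setminus\{0\}$. Adding multiples of $\Phi^0$ to the other monomials is an invertible linear change of coordinates, so we may assume that all kernels are non-negative. All non-negative linear combinations then lie in $\Pi_+$. The two images are thus L\'evy measures on $[0,\infty)^{k+1}\setminus\{0\}$ with the same finite Laplace exponent. Hence they coincide.
\end{proof}

\subsection{Simple forests: Proof of Theorem~\ref{T.mono}(a)}

Let $\mfu^\circ$ be the simple forest obtained from $\mfu$ by keeping one heaviest tree of each shape. By (F1) this is a Borel function of $\mfu$. We first show that $\lambda$ and $\lambda'$ have the same image under $\mfu\mapsto\mfu^\circ$.

Choose a countable $\mathbb Q$-algebra $\CG^0\subset\CG$ which contains $1$ and separates the points of $\T$. For $f\in\CG_d$ put
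\[
H_{f,d}(\mfu)=\max_i\,x_i\,|f(\theta_i)|^{1/d}.
\]
Let $H$ be the countable family of all $H_{f,d}$ with $d\in\N$ and $f\in\CG^0\cap\CG_d$. Note that $H(\mfu)=H(\mfu^\circ)$.

\step{1}{The images under $H$ coincide}
Take finitely many indices $(f_j,d_j)$, the first being $(1,1)$. If $m$ is a multiple of all $2d_j$, then
\[
A_{j,m}(\mfu)=\sum_ix_i^m\,f_j(\theta_i)^{m/d_j}
\]
is a truncated monomial of degree $m$. Along such $m$ we have $A_{j,m}^{1/m}\to H_{f_j,d_j}$, and $A_{1,m}^{1/m}\le\bar\mfu$.

Let $\Psi$ be bounded and continuous, and zero whenever its first argument is at most some $\eps>0$. By Lemma~\ref{L.equal}, $\Psi((A_{j,m}^{1/m})_j)$ has the same integral under $\lambda$ and $\lambda'$. It vanishes outside the set $\{\bar\mfu>\eps\}$, which has finite measure. By dominated convergence the equality passes to $\Psi((H_{f_j,d_j})_j)$. Since $H_{1,1}>0$ on $\F\setminus\{0\}$, the images under $H$ coincide.

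\step{2}{$H$ is injective on simple forests}
Let $f$ be in the real span of $\CG^0$. By continuity in the coefficients, $H(\mfu)$ determines $H_{f,d}(\mfu)$ for all large $d$. Hence it determines
\[
\lim_{d\to\infty}H_{f,d}(\mfu)=\max\{x_i:f(\theta_i)\ne0\},\qquad\max\emptyset=0.
\]
Fix $\theta\in\T$ and take the infimum over all such $f$ with $f(\theta)=1$. We can make $f$ vanish on any finite set of other shapes, and only finitely many $x_i$ exceed a given positive level. So the infimum equals $\max\{x_i:\theta_i=\theta\}$. These numbers determine $\mfu^\circ$.

\step{3}{Conclusion}
An injective Borel map between standard Borel spaces is an isomorphism onto its image. So Steps 1 and 2 show that $\lambda$ and $\lambda'$ have the same image under $\mfu\mapsto\mfu^\circ$. If $\lambda$ is carried by simple forests, this image is $\lambda$. Therefore
\[
\int\big(e^{-\overline{\mfu^\circ}}-e^{-\bar\mfu}\big)\,\lambda'(\dx\mfu)=\psi_{\lambda'}(\bar\mfu)-\psi_\lambda(\bar\mfu)=0.
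\]
The integrand is positive unless $\mfu=\mfu^\circ$. Thus $\lambda'$ is carried by simple forests as well, and $\lambda'=\lambda$. \qed

\subsection{Power sums of pairs}

\begin{proposition}[Pairs]\label{P.pairs}
Let $\rho,\rho'$ be measures on $\{x_1\ge x_2\ge0,\ x_1>0\}$ which integrate $1\wedge x_1$. If they have the same image under $x_1^m+x_2^m$ for every $m\in\N$, then $\rho=\rho'$.
\end{proposition}

We need two lemmas. In this subsection $\mu(k)$ is the M\"obius function. We use the prime number theorem in the form
\begin{equation}\label{e.pnt}
M_k:=\sum_{j\le k}\frac{\mu(j)}j=O\big(e^{-c\sqrt{\log k}}\big),
\end{equation}
see \cite[Section 6.2]{MV}. In particular $\sum_k|M_k|/k<\infty$.

\begin{lemma}[A Tauberian estimate]\label{L.taub}
Let $\tau$ be a finite complex measure on $[0,1]$. If $G(m)=\int\log(1+s^m)\,\tau(\dx s)$ is $O(1/m)$, then so is $\int s^m\,\tau(\dx s)$.
\end{lemma}

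\begin{proof}
Since $G(m)\to\tau(\{1\})\log2$, there is no atom at $1$. For $0\le y<1$ put
\[
\Delta_k(y)=\log\frac{1-y^{k+1}}{1-y^k}=\log\Big(1+\frac{y^k}{1+y+\dots+y^{k-1}}\Big)\in[0,1/k].
\]
We have $\Delta_k(y)-\Delta_k(y^2)=\log(1+y^k)-\log(1+y^{k+1})$. Insert $y=s^{2^jm}$, integrate, and sum over $j\ge0$. By bounded convergence,
\[
\int\Delta_k(s^m)\,\tau(\dx s)=\sum_{j\ge0}\big(G(2^jkm)-G(2^j(k+1)m)\big)=O\Big(\frac1{km}\Big).
\]
M\"obius inversion and summation by parts give
\[
y=-\sum_{k\ge1}\frac{\mu(k)}k\log(1-y^k)=\sum_{k\ge1}M_k\,\Delta_k(y).
\]
By \eqref{e.pnt} the last series converges uniformly on $[0,1)$. Integrating it with $y=s^m$ yields $|\int s^m\dx\tau|\le Cm^{-1}\sum_k|M_k|/k$.
\end{proof}

For $\zeta\in\C$ and $y\in[0,1]$ let $e_\zeta(y)=((1+y)^\zeta-1)/\zeta$, with $e_0(y)=\log(1+y)$. For $y<1$,
\[
e_\zeta(y)=\sum_{k\ge1}c_k(\zeta)y^k,\qquad c_k(\zeta)=\frac{(-1)^{k-1}}k\prod_{j=1}^{k-1}\Big(1-\frac\zeta j\Big).
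\]
Since $|1-\zeta/j|\le\exp(-\Re\zeta/j+|\zeta|^2/(2j^2))$, we have
\begin{equation}\label{e.ck}
|c_k(\zeta)|\le2e^{|\zeta|^2}k^{-1/2}\qquad\text{for }\Re\zeta\ge-\tfrac12.
\end{equation}
Let $W_M$ be the Banach space of sequences $(L(m))_{m\ge M}$ with norm $\|L\|_M=\sup_{m\ge M}m|L(m)|$. Define
\[
V_zL(m)=\sum_{k\ge1}c_k(z/m)\,L(km).
\]

\begin{lemma}[Invertibility]\label{L.V}
On the half-plane $\Re z>-\frac12$, the operators $V_z$ form a holomorphic family of invertible bounded operators on $W_1$, and $\|V_z^{-1}\|\le\exp(C(1+|z|)^3)$.
\end{lemma}

\begin{proof}
The operator $D_kL(m)=L(km)$ has norm at most $1/k$ on $W_M$. By \eqref{e.ck}, $V_z$ is holomorphic on $\Re z>-M/2$ as an operator on $W_M$, with norm at most $6e^{|z|^2/M^2}$. The Schwarz lemma gives $\|V_z-V_0\|\le32|z|/M$ for $|z|<M/2$. Furthermore
\[
V_0=(I-D_2)\sum_{k\ge1}\frac{D_k}k,\qquad V_0^{-1}=\sum_{j\ge0}D_2^j\,\sum_{k\ge1}\frac{\mu(k)}kD_k,\qquad\|V_0^{-1}\|\le4.
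\]
Let $M$ be the least power of $2$ with $M\ge256(1+|z|)$. Then $V_z$ is invertible on $W_M$, and the inverse has norm at most $8$.

Now let $R\in W_1$. Since $c_1=1$, the equation $V_zL=R$ reads
\[
L(m)=R(m)-\sum_{k\ge2}c_k(z/m)L(km).
\]
So the solution on $[M,\infty)$ extends uniquely to $[M/2,\infty)$, with $\|L\|_{M/2}\le\|R\|_1+6e^{|z|^2}\|L\|_M$. Repeating this $\log_2M$ times proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P.pairs}]
Use the coordinates $u=\log x_1$ and $s=x_2/x_1$, and put $\sigma=\rho-\rho'$. Then $\int(1\wedge e^u)\,\dx|\sigma|<\infty$. By hypothesis the image of $\sigma$ under
\[
\pi_m(u,s)=u+\tfrac1m\log(1+s^m)\in[u,u+1/m]
\]
vanishes for every $m$. As $\sigma$ need not have a Fourier transform in $u$, we cut it in two and glue the one-sided Laplace transforms, in the manner of Carleman.

\step{1}{Cutting}
The monotone function $u_0\mapsto|\sigma|(u>u_0)$ is differentiable somewhere. After a translation in $u$ we may assume that it is differentiable at $0$. Then $|\sigma|(0<u\le1/m)\le C/m$ for all $m$.

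Let $\sigma^+$ and $\sigma^-$ be the restrictions of $\sigma$ to $\{u>0\}$ and $\{u\le0\}$. The measure
\[
\gamma_m=(\pi_m)_*\sigma^+=-(\pi_m)_*\sigma^-
\]
is carried by $(0,1/m]$, and hence has total variation at most $C/m$. Its total mass equals that of $\sigma^+$ for every $m$, and so is zero. Put
\[
R_z(m)=\frac mz\int e^{zy}\,\gamma_m(\dx y)=\sum_{n\ge1}\frac{z^{n-1}}{n!}\,m\int y^n\,\gamma_m(\dx y).
\]
Since $m^2|\int y^n\dx\gamma_m|\le C$ for $n\ge1$, the map $z\mapsto R_z\in W_1$ is entire, with $\|R_z\|_1\le Ce^{|z|}$.

\step{2}{The equation for the moments}
Define finite complex measures on $[0,1]$ by
\[
\tau_z(\dx s)=\int e^{zu}\sigma^+(\dx u,\dx s)\quad(\Re z\le0),\qquad
\tau_z(\dx s)=-\int e^{zu}\sigma^-(\dx u,\dx s)\quad(\Re z\ge1),
\]
and let $L_z(m)=\int s^m\,\tau_z(\dx s)$. In both half-planes
\[
\int(1+s^m)^{z/m}\,\tau_z(\dx s)=\int e^{zy}\,\gamma_m(\dx y).
\]
Letting $m\to\infty$ gives $\tau_z([0,1])=0$. Therefore
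\begin{equation}\label{e.eR}
\int e_{z/m}(s^m)\,\tau_z(\dx s)=R_z(m),
\end{equation}
where the case $z=0$ follows by continuity.

For fixed $z$ we have $e_{z/m}-e_0=O(1/m)$ uniformly on $[0,1]$. So \eqref{e.eR} and Lemma~\ref{L.taub} show that $L_z\in W_1$. For $0<b<1$,
\[
\int e_{z/m}(bs^m)\,\tau_z(\dx s)=\sum_kc_k(z/m)\,b^k\,L_z(km).
\]
If $\Re z\in\{0,1\}$, the terms are $O(k^{-3/2})$ by \eqref{e.ck}, and we may let $b\uparrow1$. Thus $V_zL_z=R_z$ on these two lines.

\step{3}{Gluing}
Fix $m$. The function $z\mapsto L_z(m)$ is bounded and continuous on the two closed half-planes, and holomorphic inside them. Extend it to the strip $0\le\Re z\le1$ by $(V_z^{-1}R_z)(m)$. By Step 2 the extension is continuous, and by Morera's theorem it is entire.

In the strip it is at most $\exp(C(1+|z|)^3)$ in modulus. By the Phragm\'en-Lindel\"of principle it is bounded, hence constant. It tends to $0$ as $z\to-\infty$ along the real axis, so it vanishes.

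Thus all moments of all $\tau_z$ are zero, and $\tau_z=0$. Uniqueness of Fourier transforms, applied on the lines $\Re z=0$ and $\Re z=1$, gives $\sigma^+=0$ and $e^u\sigma^-=0$.
\end{proof}

\subsection{Two trees: Proof of Theorem~\ref{T.mono}(b)}

Describe a forest with exactly two trees by $(u_1,\theta_1,u_2,\theta_2)$, where $u_i=\log x_i$ and the trees are listed in uniformly random order. Let $\sigma$ be the difference of the two measures on $(\R\times\T)^2$ obtained in this way from the two-tree parts of $\lambda$ and $\lambda'$. Then $|\sigma|$ integrates $1\wedge e^{u_1}$ and $1\wedge e^{u_2}$, which justifies all limits below.

It suffices to prove $\sigma=0$. Indeed, the one-tree parts of $\lambda$ and $\lambda'$ then agree on monomials, and they coincide by part (a).

\step{1}{Shifting the masses by a function of the shape}
For bounded Borel $g:\T\to\C$ and $v\in\R^2$ put
\[
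\Gamma(g,v)=\int\exp\Big(-\sum_{i=1}^2\big(u_i+g(\theta_i)-v_i\big)^2\Big)\,\dx\sigma.
\]
We claim that $\Gamma(g,v)=0$ for all real $g$.

Let $f\in\CG$ have a kernel bounded below by a positive constant. For every large $d$ there is $\Phi\in\Pi_+$ which takes the value $x^df(\theta)>0$ on the tree with mass $x$ and shape $\theta$. By \eqref{e.sum} we have $(\Phi^m)_t(\mfu)=\sum_i\Phi(\mfu_i)^m$. Lemma~\ref{L.equal} and Proposition~\ref{P.pairs} show that $\lambda$ and $\lambda'$ have the same image under the unordered pair $\{\Phi(\mfu_1),\Phi(\mfu_2)\}$, where a missing tree contributes $0$.

Restrict to pairs with two positive entries and take logarithms. This gives $\Gamma(d^{-1}\log f,v)=0$ for all large $d$. The function $\zeta\mapsto\Gamma(\zeta\log f,v)$ is entire and its zeros accumulate at $0$, so it vanishes identically.

For $g\in\CG$ choose $f=1+g/n$ and $\zeta=n$, and let $n\to\infty$. We get $\Gamma(g,v)=0$. This property is preserved under bounded pointwise limits of $g$. The algebra $\CG$ generates the Borel $\sigma$-field of $\T$, so the functional monotone class theorem proves the claim.

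\step{2}{Separating the shapes}
Let $B_1,B_2,B_3$ be a Borel partition of $\T$, and put
\[
\Gamma_{jk}(v)=\int_{\{\theta_1\in B_j,\ \theta_2\in B_k\}}e^{-(u_1-v_1)^2-(u_2-v_2)^2}\,\dx\sigma.
\]
By dominated convergence, $\Gamma_{jk}(v)\to0$ as $\max(v_1,v_2)\to\infty$. Step 1, with $g=-b_j$ on $B_j$, gives
\[
\sum_{j,k=1}^3\Gamma_{jk}(v_1+b_j,v_2+b_k)=0\qquad\text{for all }b\in\R^3,\ v\in\R^2.
\]
Letting $b_3\to\infty$ removes all terms with an index $3$. Letting next $b_2\to\infty$ or $b_1\to\infty$ shows that $\Gamma_{11}=\Gamma_{22}=0$. What remains can be written as
\[
\Gamma_{12}(v_1,v_2)=-\Gamma_{21}(v_1+b_2-b_1,\,v_2+b_1-b_2).
\]
Letting $b_2\to\infty$ gives $\Gamma_{12}=0$.

Now $e^{|v|^2}\Gamma_{jk}(v)$ is the two-sided Laplace transform, at $2v$, of the finite measure $e^{-|u|^2}\sigma(\dx u;\,\theta_1\in B_j,\theta_2\in B_k)$. Hence $\sigma(\dx u;\,\theta_1\in B,\theta_2\in B')=0$ whenever $B$ and $B'$ are equal or disjoint. Every measurable rectangle in $\T^2$ is a finite disjoint union of such rectangles. So $\sigma=0$. \qed

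\section{Proof of non-uniqueness}\label{s.counter}

We use three one-point trees with masses $e^u,e^{u-a},e^{u-a}$, where $u\in\R$ and $a>0$. After a Fourier transform in $u$, the task is the following.

\begin{proposition}[A holomorphic family of annihilators]\label{P.ann}
There are $\eps>0$ and a holomorphic map $z\mapsto f_z$ from $\{|z|<\eps\}$ to $L^1(0,\infty)\setminus\{0\}$ such that
\begin{equation}\label{e.ann}
\int_0^\infty f_z(a)\,(1+2e^{-ma})^{z/m}\,\dx a=0\qquad\text{for all }m\in\N.
\end{equation}
\end{proposition}

We solve the linearization at $z=0$ by the Mellin transform, and treat the rest as a perturbation.

\subsection{The operators}

Put $\ell(x)=\log(1+2e^{-x})$ and $\kappa(x)=-\ell'(x)=2/(e^x+2)$. The poles of $\kappa$ are the points $\log2+(2j+1)\pi i$, $j\in\mathbb Z$. They are simple, with residue $-1$. Let
\[
\omega=\log2+\pi i,\qquad\alpha=\arg\omega<\pi/2,\qquad S=\{re^{i\vartheta}:r\ge0,\ |\vartheta|\le\alpha\}.
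\]
The only poles in $S$ are $\omega$ and $\bar\omega$, which lie on its boundary. So $\ell$ extends holomorphically to the interior of $S$. We also use a smaller closed sector $\Sigma=\frac12+S$ and a larger open sector $\Omega=-1+\operatorname{int}S$.

We work with three complex Banach spaces.
\begin{itemize}
\item $X$ consists of the functions $E$ that are continuous on $\Sigma$ and holomorphic in its interior, with norm $\sup_\Sigma|p|^{7/5}|E(p)|$.
\item $Z$ consists of the holomorphic functions $g$ on $\Omega$ with $g(0)=0$, with norm $\sup_\Omega(1+|p|)^{4/3}|g(p)|$.
\item $Y$ consists of the absolutely continuous functions $F$ on $(0,\infty)$ with $F(0+)=F(\infty)=0$, with norm $\|F'\|_{L^1}+(\int_0^\infty|F(a)|^2a^{-3}\,\dx a)^{1/2}$.
\end{itemize}
For $F\in Y$ and $p\in\operatorname{int}S$ define
\[
T_zF(p)=p\int_0^\infty F(a)\,\kappa(pa)\,e^{z\ell(pa)/p}\,\dx a.
\]
This is holomorphic in $p$. Integration by parts gives
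\begin{equation}\label{e.parts}
\int_0^\infty F'(a)\,(1+2e^{-ma})^{z/m}\,\dx a=\frac zm\,T_zF(m),\qquad m\in\N.
\end{equation}

\begin{lemma}[The perturbation]\label{L.pert}
The map $z\mapsto T_z-T_0$ is entire with values in the bounded operators from $Y$ to $X$.
\end{lemma}

\begin{proof}
Let $p=|p|e^{i\vartheta}\in\Sigma$ and $\delta=\alpha-|\vartheta|$. Then $|p|\sin\delta\ge\frac12\sin\alpha$, so $\delta\ge c/|p|$. The function $\kappa$ has simple poles at $\omega,\bar\omega$ and decays exponentially in $S$. Hence
\[
|\kappa(re^{i\vartheta})|\le\frac{Ce^{-cr}}{\delta+\big|r-|\omega|\big|},\qquad r>0.
\]
Integrating this bound along the ray, and using $\ell(\infty)=0$, we obtain
\[
\sup_{a>0}|\ell(pa)|\le C\log(2+|p|),\qquad\int_0^\infty a^3|\kappa(pa)|^2\,\dx a\le\frac C{|p|^4\,\delta}\le\frac C{|p|^3}.
\]
By the Cauchy-Schwarz inequality, the coefficient of $z^k/k!$ in $T_zF(p)$ is bounded by
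\[
C\,\|F\|_Y\,|p|^{-1/2}\Big(\frac{C\log(2+|p|)}{|p|}\Big)^k.
\]
For $k\ge1$ this is at most $C^{k+1}\|F\|_Y|p|^{-7/5}$, because $|p|\ge\frac12$ on $\Sigma$.
\end{proof}

\subsection{Interpolation on the integers}

We shall invert $T_0$ on functions that are holomorphic on the larger sector $\Omega$. An element of $X$ need not extend to $\Omega$, but only its values on $\N$ matter. Put
\[
B(p)=\sin(\pi p)\,e^{-\pi p\tan\alpha}.
\]
This is where $\alpha<\pi/2$ is essential. On $\Omega$ we have $|\Im p|\le(\Re p+1)\tan\alpha$, so $B$ and $B'$ are bounded there. On $\partial\Sigma$ we have $|\Im p|=(\Re p-\frac12)\tan\alpha$, and $\partial\Sigma$ has positive distance from $\mathbb Z$. So $|B|\ge c$ on $\partial\Sigma$.

\begin{lemma}[Enlarging the sector]\label{L.ext}
There is a bounded linear operator $\mathcal E:X\to Z$ with $\mathcal EE(m)=E(m)$ for all $E\in X$ and $m\in\N$.
\end{lemma}

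\begin{proof}
Let $q(p)=p/(p+3)^2$. With $\partial\Sigma$ positively oriented, set
\[
\mathcal EE(p)=\frac{q(p)}{2\pi i}\int_{\partial\Sigma}\frac{E(\zeta)}{q(\zeta)}\,\frac{B(\zeta)-B(p)}{B(\zeta)\,(\zeta-p)}\,\dx\zeta,\qquad p\in\Omega.
\]
The first fraction in the integrand is bounded by $C\|E\|_X|\zeta|^{-2/5}$ on $\Sigma$. The second is holomorphic in $p$. It is bounded by $C/(1+|\zeta-p|)$, because $\Omega$ is convex and $B,B'$ are bounded on it. So $\mathcal EE$ is holomorphic, vanishes at $0$, and satisfies
\[
|\mathcal EE(p)|\le\frac{C\|E\|_X}{1+|p|}\int_{1/2}^\infty\frac{r^{-2/5}\,\dx r}{1+\big|r-|p|\big|}\le C\|E\|_X\frac{\log(2+|p|)}{(1+|p|)^{7/5}}.
\]
As $7/5>4/3$, the operator is bounded. Finally $B(m)=0$, so Cauchy's formula for $E/q$ on $\Sigma$ gives $\mathcal EE(m)=E(m)$.
\end{proof}

\subsection{The linearized problem}

\begin{lemma}[Right inverse and kernel]\label{L.inv}
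There are a bounded linear operator $R:X\to Y$ and an element $F_0\in Y\setminus\{0\}$ such that
\[
T_0RE(m)=E(m)\quad\text{and}\quad T_0F_0(m)=0\qquad\text{for all }E\in X,\ m\in\N.
\]
\end{lemma}

\begin{proof}
We write $w=b+iy$, and let $\mathcal S$ be the closed strip $-\frac14\le b\le1$. For $p>0$ we have $T_0F(p)=\int_0^\infty F(x/p)\kappa(x)\,\dx x$. This is a multiplicative convolution, whose symbol
\[
K(w)=\int_0^\infty\kappa(x)\,x^w\,\dx x
\]
is holomorphic for $b>-1$.

\step{1}{The symbol}
Choose $\beta$ with $\alpha<\beta<\arg(\log2+3\pi i)$. Rotating the path of integration to the ray of angle $\beta$ crosses only the pole $\omega$. Therefore
\[
K(w)=-2\pi i\,\omega^w+O(e^{-\beta y})\qquad\text{as }y\to+\infty,
\]
uniformly in $\mathcal S$. Here $|\omega^w|=|\omega|^be^{-\alpha y}$. Since $K(\bar w)=\overline{K(w)}$, it follows that
\begin{equation}\label{e.K}
|K(w)|\ge c\,e^{-\alpha|y|}\qquad\text{for }w\in\mathcal S\text{ with }|y|\text{ large}.
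\end{equation}
In particular $K$ has only finitely many zeros $w_j$ in $\mathcal S$. Let $n_j$ be their orders.

\step{2}{Inversion on a subspace of finite codimension}
Let $g\in Z$. The sector $S$ has positive distance from $\partial\Omega$. Cauchy's estimates and $g(0)=0$ thus give, on $S$,
\[
|g(p)|\le C\|g\|_Z\min(|p|,|p|^{-4/3}),\qquad|pg'(p)|\le C\|g\|_Z\min(|p|,|p|^{-1/3}).
\]
So the Mellin transform $\tilde g(w)=\int_0^\infty g(p)p^{w-1}\dx p$ is holomorphic for $-1<b<\frac43$, and locally bounded there by $C\|g\|_Z$. Rotation of the path gives
\[
\tilde g(w)=e^{\pm i\alpha w}\int_0^\infty g(re^{\pm i\alpha})\,r^{w-1}\,\dx r.
\]
For $-1<b<\frac13$ the same applies to $pg'(p)$, whose transform is $-w\tilde g(w)$. By Plancherel's theorem,
\begin{equation}\label{e.plan}
\sup_{-1/4\le b\le1}\big\|e^{\alpha|y|}\tilde g(w)\big\|_{L^2(\dx y)}+\max_{b=\pm1/4}\big\|e^{\alpha|y|}w\tilde g(w)\big\|_{L^2(\dx y)}\le C\|g\|_Z.
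\end{equation}

Let $\Lambda g$ be the finite vector of the derivatives $\tilde g^{(n)}(w_j)$, $0\le n<n_j$. It is a bounded linear function of $g\in Z$. If $\Lambda g=0$, then $\tilde g/K$ is holomorphic on a neighbourhood of $\mathcal S$. Moreover \eqref{e.plan} remains true with $1/K(w)$ in place of $e^{\alpha|y|}$. For large $|y|$ this follows from \eqref{e.K}. For bounded $y$ it follows from the local bound on $\tilde g$ and the maximum principle on small discs around the $w_j$.

By the Paley-Wiener theorem for a strip \cite[Chapter I]{PW}, the inverse transform
\[
F(a)=\frac1{2\pi}\int_\R\frac{\tilde g(w)}{K(w)}\,a^w\,\dx y,
\]
taken in the $L^2$ sense, does not depend on $b\in[-\frac14,1]$. The line $b=1$ gives $\int|F|^2a^{-3}\dx a\le C\|g\|_Z^2$. The lines $b=\pm\frac14$ show that $F$ is locally absolutely continuous, with
\[
\int_0^\infty|aF'(a)|^2\,(a^{1/2}+a^{-1/2})\,\frac{\dx a}a\le C\|g\|_Z^2.
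\]
The Cauchy-Schwarz inequality then gives $\|F'\|_{L^1}\le C\|g\|_Z$. So $F$ has limits at $0$ and $\infty$. Both are zero, because the line $b=0$ gives $F\in L^2(\dx a/a)$.

Hence $Jg:=F$ defines a bounded operator $J:\ker\Lambda\to Y$. On the line $b=1$, the Mellin transform of $T_0Jg$ is $K\cdot\tilde g/K=\tilde g$. Both $T_0Jg$ and $g$ are continuous, so $T_0Jg=g$ on $(0,\infty)$.

\step{3}{Removing the constraints}
Let $Z_*\subset Z$ be the linear span of the functions $p^ke^{-p}B(p)$, $k\ge0$. It has infinite dimension, and all its elements vanish on $\N$.

We claim that $\Lambda$ restricted to $Z_*$ is surjective. Otherwise some non-trivial linear combination $\chi$ of the functions $p^{w_j-1}(\log p)^n$ would satisfy
\[
\int_0^\infty p^ke^{-p}B(p)\chi(p)\,\dx p=0\qquad\text{for all }k\ge0.
\]
The function $e^{-p}B\chi$ is integrable and decays exponentially, so it is determined by its moments. This forces $\chi=0$, which contradicts the linear independence of the functions $p^{w_j-1}(\log p)^n$.

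Let $\iota$ be a linear right inverse of $\Lambda$ with values in $Z_*$. The bounded operator $I-\iota\Lambda$ maps $Z$ into $\ker\Lambda$ and does not change values on $\N$. By Lemma~\ref{L.ext} and Step 2, the operator $R=J(I-\iota\Lambda)\mathcal E$ has the required property.

Finally choose a non-zero $g\in Z_*\cap\ker\Lambda$ and put $F_0=Jg$. Then $T_0F_0=g$ is non-zero and vanishes on $\N$.
\end{proof}

\subsection{Three trees: Proof of Theorem~\ref{T.mono}(c)}

\begin{proof}[Proof of Proposition~\ref{P.ann}]
By Lemma~\ref{L.pert} there is $\eps>0$ such that $R(T_z-T_0)$ has norm at most $\frac12$ on $Y$ for $|z|<\eps$. Then
\[
F_z=\big(I+R(T_z-T_0)\big)^{-1}F_0
\]
is non-zero and holomorphic in $z$. Apply $T_0$ to the identity $F_z+R(T_z-T_0)F_z=F_0$ and evaluate at $m\in\N$. By Lemma~\ref{L.inv},
\[
T_zF_z(m)=T_0F_z(m)+(T_z-T_0)F_z(m)=T_0F_0(m)=0.
\]
By \eqref{e.parts}, $f_z=F_z'$ satisfies \eqref{e.ann}. It is non-zero because $F_z\ne0$ and $F_z(0+)=0$.
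\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.mono}(c)]
Choose $\varphi\in C_c^\infty(-\eps,\eps)$ with $\varphi(0)=1$, and put
\[
\varrho(u,\cdot)=\frac1{2\pi}\int e^{-i\xi u}\,\varphi(\xi)\,f_{i\xi}\,\dx\xi.
\]
The map $\xi\mapsto\varphi(\xi)f_{i\xi}\in L^1(0,\infty)$ is smooth with compact support. Two integrations by parts give $\|\varrho(u,\cdot)\|_{L^1}\le C/(1+u^2)$, so $\varrho\in L^1(\R\times(0,\infty))$. Fourier inversion gives $\int e^{i\xi u}\varrho(u,\cdot)\,\dx u=\varphi(\xi)f_{i\xi}$, and in particular $\varrho\ne0$. By \eqref{e.ann},
\[
\iint\exp\big(i\xi(u+\ell(ma)/m)\big)\,\varrho(u,a)\,\dx u\,\dx a=0\qquad\text{for all }\xi\in\R,\ m\in\N.
\]
Thus the complex measure $\varrho\,\dx u\,\dx a$ has image zero under $u+\ell(ma)/m$. Equivalently, it has image zero under $e^{mu}+2e^{m(u-a)}$.

The same holds for $\Re\varrho$ and $\Im\varrho$, and one of the two is non-zero. Its positive and negative parts have equal mass. After normalization they are mutually singular probability measures, under which $e^{mu}+2e^{m(u-a)}$ has the same law for every $m$.

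Map $(u,a)$ to the $t$-forest that consists of three one-point trees with masses $e^u,e^{u-a},e^{u-a}$. This map is continuous and injective, so the images $\lambda,\lambda'$ of the two probability measures are mutually singular. On these forests
\[
\Phi_h=\phi(0)\big(e^{mu}+2e^{m(u-a)}\big)
\]
for every monomial $\Phi$ of degree $m$ with kernel $\phi$, and every $h\in(0,t]$. Hence $\psi_\lambda(\Phi_h)=\psi_{\lambda'}(\Phi_h)$.
\end{proof}

\begin{remark}[Stable forests]\label{R.stable}
Let $0<\gamma<\eps\wedge1$, and let $f$ be a non-zero one among $\Re f_\gamma$ and $\Im f_\gamma$. The images $\lambda^\pm$ of $e^{-\gamma u}\dx u\,f^\pm(a)\dx a$ under the map in the last proof are distinct elements of $\CL$. They are homogeneous under scaling of the mass, so $P_{\lambda^+}$ and $P_{\lambda^-}$ are strictly $\gamma$-stable. A translation in $u$ shows that, for $\Phi\in\Pi_+$ of degree $m$,
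\[
\psi_{\lambda^\pm}(\Phi_t)=C_{m,\gamma}\,\phi(0)^{\gamma/m}\int_0^\infty f^\pm(a)\,(1+2e^{-ma})^{\gamma/m}\,\dx a.
\]
By \eqref{e.ann}, $\lambda^+$ and $\lambda^-$ agree on monomials.
\end{remark}

\begin{thebibliography}{GPW09}

\bibitem[CFR07]{CFR} J.~A. Cuesta-Albertos, R.~Fraiman and T.~Ransford. A sharp form of the Cram\'er-Wold theorem. \emph{J. Theoret. Probab.} 20 (2007), 201--209.

\bibitem[DG18]{DG18} A.~Depperschmidt and A.~Greven. Stochastic evolution of genealogies of spatial populations: state description, characterization of dynamics and properties. arXiv:1807.03637.

\bibitem[DG19]{DG19} A.~Depperschmidt and A.~Greven. Genealogy-valued Feller diffusion. arXiv:1904.02044.

\bibitem[EK86]{EK} S.~N. Ethier and T.~G. Kurtz. \emph{Markov Processes: Characterization and Convergence}. Wiley, 1986.

\bibitem[EM17]{EM} S.~N. Evans and I.~Molchanov. The semigroup of metric measure spaces and its infinitely divisible probability measures. \emph{Trans. Amer. Math. Soc.} 369 (2017). arXiv:1401.7052.

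\bibitem[EZ99]{EZ} S.~N. Evans and X.~Zhou. Identifiability of exchangeable sequences with identically distributed partial sums. \emph{Electron. Commun. Probab.} 4 (1999), 9--13.

\bibitem[GGR19]{GGR} P.~Gl\"ode, A.~Greven and T.~Rippl. Branching trees I: Concatenation and infinite divisibility. \emph{Electron. J. Probab.} 24 (2019). arXiv:1612.01265.

\bibitem[GPW09]{GPW09} A.~Greven, P.~Pfaffelhuber and A.~Winter. Convergence in distribution of random metric measure spaces ($\Lambda$-coalescent measure trees). \emph{Probab. Theory Related Fields} 145 (2009), 285--322.

\bibitem[HS36]{HS} E.~Hille and O.~Sz\'asz. On the completeness of Lambert functions. \emph{Bull. Amer. Math. Soc.} 42 (1936), 411--418.

\bibitem[Kal83]{Kal} O.~Kallenberg. \emph{Random Measures}, third edition. Akademie-Verlag and Academic Press, 1983.

\bibitem[Lin16]{Lin} J.~Lin. A negative answer to a problem of Aldous on determination of exchangeable sequences. \emph{Electron. J. Probab.} 21 (2016), no.~30, 1--26.

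\bibitem[LR16]{LR} W.~L\"ohr and T.~Rippl. Boundedly finite measures: separation and convergence by an algebra of functions. \emph{Electron. Commun. Probab.} 21 (2016), no.~60, 1--16.

\bibitem[MV07]{MV} H.~L. Montgomery and R.~C. Vaughan. \emph{Multiplicative Number Theory I: Classical Theory}. Cambridge University Press, 2007.

\bibitem[PW34]{PW} R.~E.~A.~C. Paley and N.~Wiener. \emph{Fourier Transforms in the Complex Domain}. American Mathematical Society, 1934.

\bibitem[Sz47]{Sz} O.~Sz\'asz. On M\"obius' inversion formula and closed sets of functions. \emph{Trans. Amer. Math. Soc.} 62 (1947), 213--239.

\end{thebibliography}
\end{document}
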